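\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Three-Line Circulant Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loehr, Warrington and Wilf found the support and the signs of the
coefficients of $\prod_{j=0}^{p-1}(1-x\omega^j-y\omega^{qj})$, where $\omega$
is a primitive $p$th root of unity. Their theorem rests on two facts about
permutations of $\Z_p$ that move every point by $0$, $1$ or $q$: the numbers
of steps of each kind determine the cycle type, and all numbers allowed by an
obvious congruence occur. We give short, self-contained proofs of both. For
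the first, we observe that the map taking each $q$-step to the next one on its
cycle preserves order, and so is a rotation. For the second, we write down a
permutation by a single formula.
\end{abstract}

\section{Introduction and statement of results}

In his work on invariant holomorphic mappings, D'Angelo \cite{dan} attached to
the lens space $\mathcal L(p,q)$ the polynomial
\[
\Phi_{p,q}(x,y)=\prod_{j=0}^{p-1}\left(1-x\omega^j-y\omega^{qj}\right)
=\sum_{r,s\ge0}a(r,s)x^ry^s,
\]
where $\omega$ is a primitive $p$th root of unity. We allow any integers
$2\le q<p$, coprime or not. For instance,
\[
\Phi_{6,2}(x,y)=1-x^6-6x^4y-9x^2y^2-2y^3+y^6.
\]
What do the coefficients count, which of them are nonzero, and what are their
signs? Loehr, Warrington and Wilf \cite{lww} answered these questions with the
three theorems below. Our purpose is to prove them more simply.

Let $T(r,s)$ be the set of permutations of $\Z_p$ that add $1$ to exactly $r$
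points, add $q$ to exactly $s$ points, and fix the rest. Points of the first
two kinds are called \emph{$1$-steps} and \emph{$q$-steps}. A cycle is
\emph{nontrivial} if it has length greater than $1$. Whenever $p$ divides
$r+sq$, put
\[
\ell=\frac{r+sq}{p},\qquad k=\gcd(r,s,\ell),
\]
with the convention $\gcd(0,0,0)=0$.

\begin{theorem}\label{th:one}
We have $a(r,s)=\pm|T(r,s)|$. Every member of $T(r,s)$ has exactly $k$
nontrivial cycles, each consisting of $r/k$ $1$-steps and $s/k$ $q$-steps.
In particular, all members have the same cycle type and the same sign,
$(-1)^{r+s+k}$.
\end{theorem}

\begin{theorem}\label{th:two}
The coefficient $a(r,s)$ is nonzero if and only if $r+s\le p$ and $p$ divides
$r+sq$.
\end{theorem}

\begin{theorem}\label{th:three}
If $a(r,s)$ is nonzero, then its sign is $(-1)^k$.
\end{theorem}

Section \ref{sec:circ} recalls the reduction to permutations. The cycle type
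is found in Section \ref{sec:uniq}, and a member of $T(r,s)$ is exhibited in
Section \ref{sec:exis}. Beyond the expansion of a determinant, these sections
use only the ordering of the integers and arithmetic in cyclic groups. Section
\ref{sec:maxc} gives a quick proof of the remaining result of \cite{lww}, the
exponential growth of the largest coefficient.

\begin{remark}[Earlier proofs]
Codenotti and Resta \cite{cr} showed that the members of $T(r,s)$ have a common
sign when $p$ is prime. The proof in \cite{lww} works one cycle at a time. A
sliding-window argument shows that each cycle is primitive, and an interleaving
argument compares two cycles. Then $k$ cycles are built from a lattice path,
and estimates show that they are simple and disjoint. De Poi, Mezzetti,
Micha{\l}ek, Mir\'o-Roig and Nevo \cite{dmmmn} extended the theorems to steps
$0,t,q$ with $\gcd(p,q,t)=1$, finding the cycle type by a similar plan.

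One can instead draw the cycles on a torus and invoke the classification of
disjoint simple closed curves there. For products of directed cycles this idea
is due to Curran (see \cite{gw}). The torus also underlies the sign rule for
dimers \cite{kos}; see \cite{anw,kor} for recent results on signs and supports.
Finally, the nonemptiness of $T(r,s)$ follows from a theorem of Hall
\cite{hall} on abelian groups. None of these results is used below.
\end{remark}

\begin{remark}[Sources of the ideas]
Section \ref{sec:circ} follows \cite{lww}. That paper also cuts cycles into
runs of $1$-steps and uses the fact that adding $q$ preserves cyclic order. Our
simplification, which to our knowledge is new, is to apply this fact to the
$q$-steps of all cycles at once. A single rotation number, in the sense of
Poincar\'e, then gives both the number of cycles and their composition. No
primitivity lemma or comparison of cycles is needed. Lifting a permutation to
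$\Z$ is standard in the theory of juggling \cite{begw}, where $\ell$ is the
number of balls.

The formula of Section \ref{sec:exis} is an instance of a known device, the
coding of discrete lines and planes by rotations \cite{bv}. It is a closed form
of the lattice path rule in \cite{lww}, and a similar labelling by residues
produces periodic lozenge tilings in \cite{dg}. The gain is that it can be
verified without following any cycle.
\end{remark}

\section{Circulant matrices}\label{sec:circ}

Let $C$ be the $p\times p$ matrix with $1$'s in the positions $(j,j+1)$,
$j\in\Z_p$, and $0$'s elsewhere. Its eigenvalues are
$1,\omega,\dots,\omega^{p-1}$, so
\[
\Phi_{p,q}(x,y)=\det(I-xC-yC^q).
\]
The permutations that contribute to $x^ry^s$ are those in $T(r,s)$. A
nontrivial cycle of length $n$ has sign $(-1)^{n-1}$ and collects $n$ further
minus signs from the matrix entries. Hence
\begin{equation}\label{eq:det}
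a(r,s)=\sum_{\sigma\in T(r,s)}(-1)^{c(\sigma)},
\end{equation}
where $c(\sigma)$ is the number of nontrivial cycles of $\sigma$. Also
$\sigma$ has sign $(-1)^{r+s-c(\sigma)}$, and $T(r,s)$ is empty if $r+s>p$.
Theorems \ref{th:one}, \ref{th:two} and \ref{th:three} therefore follow from
two statements.

\begin{itemize}
\item (Uniqueness) If $\sigma\in T(r,s)$, then $p$ divides $r+sq$,
$c(\sigma)=k$, and each nontrivial cycle has $r/k$ $1$-steps and $s/k$
$q$-steps.
\item (Existence) If $r+s\le p$ and $p$ divides $r+sq$, then $T(r,s)$ is
nonempty.
\end{itemize}

A cycle made only of $1$-steps runs through all of $\Z_p$. So if $s=0$, then
$\sigma$ is either the identity ($r=\ell=k=0$) or this $p$-cycle ($r=p$,
$\ell=k=1$), and uniqueness holds. If $s>0$, then every nontrivial cycle
contains a $q$-step.

\section{Uniqueness of cycle structure}\label{sec:uniq}

Let $\sigma\in T(r,s)$ with $s>0$. Lift $\sigma$ to $\Z$ by sending $j$ to $j$,
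$j+1$ or $j+q$ according as its residue is a fixed point, a $1$-step or a
$q$-step. The lift is injective, since two integers with the same image are
congruent modulo $p$ and so move by the same amount. List its $q$-steps as
\[
\cdots<e_{-1}<e_0<e_1<\cdots,\qquad\text{so that}\quad e_{i+s}=e_i+p.
\]

\begin{lemma}\label{lem:rot}
There is an integer $m$ such that, for every $i$, the next $q$-step after $e_i$
on its orbit is $e_{i+m}$.
\end{lemma}

\begin{proof}
By injectivity the orbit of $e_i$ contains no fixed point, so from $e_i+q$ it
advances by ones until it meets a $q$-step. The next $q$-step is therefore the
least one that is $\ge e_i+q$. Call it $e_{f(i)}$. This description shows that
$f$ is nondecreasing and that $f(i+s)=f(i)+s$. Moreover $f$ is injective,
because $e_i$ is the last $q$-step before $e_{f(i)}$ on its orbit. Thus any $s$
consecutive differences $f(i+1)-f(i)$ are positive integers with sum $s$, and
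they all equal $1$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Modulo $p$ the $q$-steps are indexed by $\Z_s$. By Lemma \ref{lem:rot}, the
nontrivial cycles of $\sigma$ correspond to the orbits of $i\mapsto i+m$ on
$\Z_s$. So there are $c=\gcd(s,m)$ of them, each with $s/c$ $q$-steps. One trip
around a cycle lifts to a path from some $e_i$ to
\[
e_{i+ms/c}=e_i+pm/c.
\]
The $q$-steps account for $qs/c$ of this distance, so the cycle has
$(pm-qs)/c$ $1$-steps. Adding over the $c$ cycles gives
\[
r=pm-qs.
\]
Hence $p$ divides $r+sq$, we have $m=\ell$, and each cycle has $r/c$
$1$-steps. Finally $c=\gcd(s,\ell)=k$, because $r=p\ell-qs$.
\end{proof}

\section{Construction of an element of $T(r,s)$}\label{sec:exis}

\begin{proof}[Proof of existence]
Suppose that $r+s\le p$ and that $p$ divides $r+sq$. For $j\in\Z_p$ let
$h(j)\in[0,p)$ be the remainder of $sj$ modulo $p$, and define
\[
\sigma(j)=
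\begin{cases}
j+1 &\text{if } h(j)\in[0,r),\\
j+q &\text{if } h(j)\in[r,r+s),\\
j   &\text{if } h(j)\in[r+s,p).
\end{cases}
\]
Modulo $p$ we have $h(j+1)\equiv h(j)+s$ and $h(j+q)\equiv h(j)-r$. In the
three cases, then, $h(\sigma(j))$ lies in
\[
[s,r+s),\qquad [0,s),\qquad [r+s,p),
\]
respectively. These intervals are disjoint, so $\sigma(j)$ determines the case,
and hence determines $j$. Thus $\sigma$ is a permutation.

Let $g=\gcd(s,p)$, which divides $r=p\ell-qs$ as well. The values of $h$ are
the multiples of $g$ in $[0,p)$, each taken $g$ times. There are $r/g$ of them
in $[0,r)$ and $s/g$ in $[r,r+s)$. Therefore $\sigma\in T(r,s)$.
\end{proof}

This completes the proof of Theorems \ref{th:one}, \ref{th:two} and
\ref{th:three}.

\begin{exmp}
Take $p=10$ and $q=r=s=4$, so that $\ell=k=2$. The values $h(0),\dots,h(9)$ are
$0,4,8,2,6,0,4,8,2,6$, and
\[
\sigma=(0\ 1\ 5\ 6)(3\ 4\ 8\ 9).
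\]
The $q$-steps are $1,4,6,9$. As Lemma \ref{lem:rot} predicts, each is followed
on its cycle by the one $\ell=2$ places further along this cyclic list.
\end{exmp}

\section{The largest coefficient}\label{sec:maxc}

By Theorem \ref{th:one}, the permanent of $I+C+C^q$ equals
$\sum_{r,s}|a(r,s)|$. In \cite{lww} this identity is combined with the theorems
of van der Waerden--Egorychev and Br\`egman--Minc to show that
$M(p,q)=\max_{r,s}|a(r,s)|$ grows exponentially in $p$, at a rate between
$3/e=1.103\ldots$ and $6^{1/3}=1.817\ldots$. The standard comparison of a
polynomial's coefficients with its Mahler measure avoids those theorems. It
gives the narrower range from $2^{1/4}=1.189\ldots$ to
$3^{1/2}=1.732\ldots$.

\begin{theorem}
For all $2\le q<p$ we have $\ 2^{p/4}/(p+2)\le M(p,q)\le 3^{p/2}$.
\end{theorem}

\begin{proof}
On the torus $|x|=|y|=1$, every row of $I-xC-yC^q$ has length $\sqrt3$, so
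$|\Phi_{p,q}|\le3^{p/2}$ by Hadamard's inequality. The same bound holds for the
Fourier coefficients $a(r,s)$.

For every $j$, the mean of $\log|1-x\omega^j-y\omega^{qj}|$ over the torus
equals the mean of $\log|1+x+y|$. By Jensen's formula in $y$, this is
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\log\max\bigl(1,|1+e^{i\theta}|\bigr)\,d\theta
\ \ge\ \frac12\log\sqrt2,
\]
since $|1+e^{i\theta}|\ge\sqrt2$ for $|\theta|\le\pi/2$. So
$|\Phi_{p,q}|\ge2^{p/4}$ somewhere on the torus. By Theorem \ref{th:two} there
are at most $p+2$ monomials, two with $s=0$ and at most one for each
$s=1,\dots,p$. The lower bound follows.
\end{proof}

\end{document}
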